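\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ric}{\mathrm{ric}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary proof of Nikolayevsky's criterion\\ for Einstein nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolayevsky characterized the Einstein nilradicals whose pre-Einstein derivation has simple eigenvalues by a
condition on a convex polytope. We prove his theorem directly from the formula for the Ricci operator. Necessity
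comes from the Gram--Schmidt process and one trace identity, and sufficiency from minimizing a function on $\Rn$.
No geometric invariant theory and no conjugacy theorem is used. The same lemmas also give the criterion for
algebras with a nice basis.
\end{abstract}

\section{Introduction}
\label{s:intro}

This paper is concerned with recognizing the nilradicals of Einstein solvmanifolds. A real nilpotent Lie
algebra $\n$ is an \emph{Einstein nilradical} if it carries a \emph{nilsoliton} inner product, one whose Ricci
operator has the form
\begin{equation}\label{eq:soliton}
  \ric=\kappa\,\id+D,\qquad \kappa<0,\quad D\in\Der(\n).
\end{equation}
This is the definition of \cite[Section 2]{N2}. By \cite[Theorem 3.7]{L1}, together with \cite{H,L2}, these are
exactly the nilradicals of the Einstein metric solvable Lie algebras of negative scalar curvature. Abelian
algebras trivially satisfy \eqref{eq:soliton}, and we assume throughout that $\n$ is nonabelian.

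A derivation $\phi$ of $\n$ is \emph{pre-Einstein} \cite{N1} if it is diagonalizable over $\mathbb R$ and
\begin{equation}\label{eq:pre}
  \Tr(\phi\psi)=\Tr\psi\qquad\text{for all }\psi\in\Der(\n).
\end{equation}
Let $f_1,\dots,f_n$ be the standard basis of $\Rn$, where $n=\dim\n$, and put $\al_{ij}^k=f_i+f_j-f_k$. To a
basis $e_1,\dots,e_n$ of $\n$ with $[e_i,e_j]=\sum_kC_{ij}^ke_k$ we attach the set
$\F=\{\al_{ij}^k: C_{ij}^k\ne0\}$ and its affine span $L$. Let $p$ be the orthogonal projection of the origin
to $L$. Our aim is a short proof of the following result.

\begin{theorem}[{Nikolayevsky \cite[Theorem 1]{N2}}]\label{t:one}
Suppose that $\n$ has a pre-Einstein derivation $\phi$ with simple eigenvalues, and form $\F$ from a basis of
eigenvectors of $\phi$. Then $\n$ is an Einstein nilradical if and only if $p$ belongs to the interior,
relative to $L$, of the convex hull of $\F$.
\end{theorem}

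The harder half is necessity, because the given nilsoliton inner product need not make the $e_i$ orthogonal.
We know of three earlier proofs. The one in \cite{N2} uses the uniqueness of $\phi$ up to automorphism, Lauret's
variational characterization of nilsolitons, and a convexity theorem for the moment map. The uniqueness of $\phi$
rests in turn on the structure theory of the algebraic Lie algebra $\Der(\n)$ and on Mostow's conjugacy theorem
\cite{M}; see \cite[Theorem 1]{N3}. The second proof \cite[Theorem 3]{N3} covers all algebras with a nice basis.
It uses the same uniqueness and a closed orbit criterion based on \cite{RS}. The third, by Fern\'andez-Culma
\cite{F}, applies to rational representations of real reductive groups. It proves the convexity statement by
elementary means, but takes necessity from Jablonski's theorem on distinguished orbits \cite{J}.

We need none of these results. We orthonormalize the eigenvectors of $\phi$, starting from the largest
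eigenvalue, and let $A$ be the symmetric operator having the new vectors as eigenvectors and the same eigenvalues
as $\phi$. For $\kappa=-1$ we find
\[
  0\le\Tr(D-A)^2=-2\Tr(\ric\,A)\le0 .
\]
So $D=A$, and the diagonal of \eqref{eq:soliton} then exhibits the required convex combination.

The operator $A$ is due to Nikolayevsky \cite[proof of Theorem 1]{N1}, who used it to show that certain Einstein
solvmanifolds are standard, under positivity assumptions on $\phi$ and $\ad_\phi$. Testing the Ricci operator
against such an operator is also the mechanism of \cite{L2}. Our contribution is to observe that, for a
nilsoliton, completing the square makes those assumptions unnecessary, and that necessity follows at once.
For sufficiency we claim no new idea. We give a short form of the classical minimization of a sum of
exponentials, familiar from Birch's theorem \cite{B} and used in this setting in \cite{N3,F}.

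Section~\ref{s:pre} recalls the formula for the Ricci operator and restates the condition on $p$.
Section~\ref{s:proof} proves Theorem~\ref{t:one}. Section~\ref{s:nice}, which is not needed for that proof,
extends it to nice bases.

\section{Preliminaries}
\label{s:pre}

Let $E_1,\dots,E_n$ be an orthonormal basis of a metric nilpotent Lie algebra, with
$[E_i,E_j]=\sum_kc_{ij}^kE_k$. The Ricci operator is the symmetric operator given by the standard formula
(see, for instance, \cite[Section 2]{N3})
\begin{equation}\label{eq:entries}
  \langle\ric\,E_l,E_m\rangle=\frac14\sum_{i,j}c_{ij}^lc_{ij}^m-\frac12\sum_{j,k}c_{lj}^kc_{mj}^k .
\end{equation}
Equivalently, for every endomorphism $A$,
\begin{equation}\label{eq:trace}
  \Tr(\ric\,A)=\frac14\sum_{i,j}\bigl\langle A[E_i,E_j]-[AE_i,E_j]-[E_i,AE_j],\,[E_i,E_j]\bigr\rangle .
\end{equation}
By \eqref{eq:entries}, the diagonal of $\ric$, viewed as a vector of $\Rn$, is
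\begin{equation}\label{eq:diag}
  \sum_l\langle\ric\,E_l,E_l\rangle f_l=-\frac12\sum_{i<j,\;k}(c_{ij}^k)^2\,\al_{ij}^k .
\end{equation}
Multiplying the inner product by a positive constant divides $\ric$ by that constant. We therefore normalize
every nilsoliton inner product so that $\ric=-\id+D$.

Write $(\cdot,\cdot)$ for the standard inner product of $\Rn$ and put $\one=f_1+\dots+f_n$, so that
$(\one,\al_{ij}^k)=1$. Let $\Lambda$ be the set of triples $s=(i,j,k)$ with $i<j$ and $C_{ij}^k\neq0$. We
abbreviate $\al_{ij}^k$, $C_{ij}^k$, $c_{ij}^k$ to $\al_s$, $C_s$, $c_s$. Note that a diagonal operator
$e_i\mapsto a_ie_i$ is a derivation exactly when $a=(a_1,\dots,a_n)$ is orthogonal to $\F$.

As in \cite[Remark 1]{N2}, the condition on $p$ in Theorem~\ref{t:one} is equivalent to the following one:
\begin{equation}\label{eq:P}
  \text{some }q=\sum_{s\in\Lambda}v_s\al_s\text{ with all }v_s>0
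  \text{ satisfies }(q,\al)=1\text{ for every }\al\in\F. \tag{P}
\end{equation}
Indeed, the relative interior of the convex hull of the $\al_s$ consists of their convex combinations with all
coefficients positive. The point $p$ is the only point of $L$ for which $(p,\al)$ does not depend on $\al\in\F$.
The common value is $\|p\|^2$, which is nonzero because $(\one,p)=1$. So we may take $q=p/\|p\|^2$ in one
direction, and we have $p=q/\sum_sv_s$ in the other.

The basis $e_i$ is called \emph{nice} \cite{N3} if, among the triples $(i,j,k)$ with $C_{ij}^k\ne0$, any two of
the indices determine the third. An eigenbasis of a derivation with simple eigenvalues $\la_i$ is nice, since
$C_{ij}^k\ne0$ forces $\la_i+\la_j=\la_k$.

\section{Proof of Theorem~\ref{t:one}}
\label{s:proof}

Given a basis $e_1,\dots,e_n$ of $\n$ and an inner product, apply the Gram--Schmidt process in the order
$e_n,\dots,e_1$. We call the result the \emph{adapted basis}. It is orthonormal, and
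\begin{equation}\label{eq:GS}
  E_i\in t_ie_i+\Span(e_{i+1},\dots,e_n),\qquad t_i>0 .
\end{equation}
In the first two lemmas the eigenvalues need not be simple, or positive.

\begin{lemma}\label{l:sign}
Let $a_1\le\dots\le a_n$ be real numbers such that $a_k\ge a_i+a_j$ whenever $C_{ij}^k\ne0$. For any inner
product on $\n$, define $A$ on the adapted basis by $AE_i=a_iE_i$. Then $\Tr(\ric\,A)\ge0$, with equality only
if $A$ is a derivation.
\end{lemma}

\begin{proof}
The subspaces $V(\tau)=\Span(e_k:a_k\ge\tau)$ satisfy $[V(\sigma),V(\tau)]\subset V(\sigma+\tau)$. By
\eqref{eq:GS} we also have $V(\tau)=\Span(E_k:a_k\ge\tau)$. Hence $a_k\ge a_i+a_j$ whenever $c_{ij}^k\ne0$. So by
\eqref{eq:diag},
\[
  \Tr(\ric\,A)=\frac12\sum_{i<j,\;k}(c_{ij}^k)^2(a_k-a_i-a_j)
\]
is a sum of nonnegative terms. They all vanish exactly when $A$ is a derivation.
\end{proof}

\begin{lemma}\label{l:key}
Let $\phi$ be a pre-Einstein derivation, with $\phi e_i=\la_ie_i$ and $\la_1\le\dots\le\la_n$. If an inner
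product satisfies $\ric=-\id+D$ with $D\in\Der(\n)$, then $DE_i=\la_iE_i$ for the adapted basis.
\end{lemma}

\begin{proof}
For a derivation $\psi$, \eqref{eq:trace} gives $\Tr(\ric\,\psi)=0$, that is, $\Tr(D\psi)=\Tr\psi$. Taking
$\psi=D$ and $\psi=\phi$ here and in \eqref{eq:pre}, we get
\[
  \Tr D^2=\Tr D=\Tr(\phi D)=\Tr\phi=\Tr\phi^2 .
\]
Define $A$ by $AE_i=\la_iE_i$. It has the same eigenvalues as $\phi$, so $\Tr A^2=\Tr A=\Tr D^2$. Therefore
\[
  \Tr(D-A)^2=2\Tr A-2\Tr(DA)=-2\Tr(\ric\,A)\le0
\]
by Lemma~\ref{l:sign}. As $D-A=\ric+\id-A$ is symmetric, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
\emph{Necessity.} Number the eigenvectors so that $\la_1<\dots<\la_n$, and put $\la=(\la_1,\dots,\la_n)$.
Take an inner product with $\ric=-\id+D$, $D\in\Der(\n)$, and its adapted basis. Then $DE_i=\la_iE_i$ by
Lemma~\ref{l:key}. Since $\phi$ and $D$ are derivations, both $C_{ij}^k$ and $c_{ij}^k$ vanish unless
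$\la_i+\la_j=\la_k$.

Suppose that $\la_i+\la_j=\la_k$, so that $[E_i,E_j]=c_{ij}^kE_k$. Expand both sides using \eqref{eq:GS}. Apart
from $t_it_j[e_i,e_j]$, the left side contains only multiples of brackets $[e_l,e_m]$ with $\la_l+\la_m>\la_k$,
and these have no $e_k$-component. Comparing $e_k$-components gives
\begin{equation}\label{eq:constants}
  t_it_jC_{ij}^k=t_kc_{ij}^k .
\end{equation}
Thus $c_{ij}^k\ne0$ if and only if $C_{ij}^k\ne0$. Now \eqref{eq:diag} reads
\[
  \one-\la=\sum_{s\in\Lambda}\tfrac12c_s^2\,\al_s ,
\]
with every coefficient positive. As $\la\perp\F$, the vector $q=\one-\la$ satisfies \eqref{eq:P}.

\emph{Sufficiency.} Here we use only that the basis $e_i$ is nice. With $q$ and $v_s$ as in \eqref{eq:P}, set
\[
  h(x)=\sum_{s\in\Lambda}\Bigl(\tfrac14C_s^2\exp\bigl(2(\al_s,x)\bigr)-v_s(\al_s,x)\Bigr),\qquad x\in\Rn .
\]
Each summand, as a function of the number $(\al_s,x)$, is bounded below and tends to $+\infty$ at both ends of
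the real line. So all the $(\al_s,x)$ are bounded on the set $\{h\le h(0)\}$, and this set meets $\Span\F$ in a
nonempty compact set. Since $h(x)$ depends only on the orthogonal projection of $x$ to $\Span\F$, the function
$h$ attains its minimum on $\Rn$ at some point $x$. Its gradient vanishes there:
\[
  \frac12\sum_{s\in\Lambda}C_s^2\exp\bigl(2(\al_s,x)\bigr)\,\al_s=q .
\]
Declare the vectors $E_i=\exp(x_i)\,e_i$ to be orthonormal. They form a nice basis, with structure constants
$c_s=C_s\exp\bigl((\al_s,x)\bigr)$. By niceness, every product in \eqref{eq:entries} vanishes when $l\ne m$. So
$\ric$ is diagonal, and by \eqref{eq:diag} its diagonal is $-q$. Hence $\ric+\id$ is the diagonal operator with
diagonal $\one-q$. This vector is orthogonal to $\F$, so $\ric+\id$ is a derivation.
\end{proof}

\begin{remark}
By \eqref{eq:constants}, the map $e_i\mapsto t_i^{-1}E_i$ is an automorphism of $\n$ conjugating $\phi$ to $D$.
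The conjugacy from which the proof in \cite{N2} starts is thus a by-product here. The last step of the necessity
argument, reading \eqref{eq:P} off an orthonormal eigenbasis of $\ric$, is the computation behind Payne's
criterion \cite[Theorem 1]{P}.
\end{remark}

\section{Algebras with a nice basis}
\label{s:nice}

When $\phi$ has multiple eigenvalues, \eqref{eq:constants} may fail. For a nice basis, a second application of
Lemma~\ref{l:sign} takes its place.

\begin{theorem}[{Nikolayevsky \cite[Theorem 3]{N3}}]\label{t:nice}
Let $\F$ be formed from a nice basis of $\n$. Then $\n$ is an Einstein nilradical if and only if \eqref{eq:P}
holds.
\end{theorem}

\begin{proof}
Sufficiency was proved in Section~\ref{s:proof}. For necessity, we first recall how to find a diagonal
pre-Einstein derivation (see \cite{N3}, \cite[Corollary 3.15]{DL} and \cite[Proposition 2.8]{DG}). Let $\psi$ be
a derivation, and let $d(\psi)\in\Rn$ be the diagonal of its matrix in the basis $e_i$. For
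$s=(i,j,k)\in\Lambda$, niceness shows that the $e_k$-component of
$[\psi e_i,e_j]+[e_i,\psi e_j]-\psi[e_i,e_j]$ equals $C_s\,(d(\psi),\al_s)$. Hence
\begin{equation}\label{eq:d}
  d(\psi)\perp\F\qquad\text{for all }\psi\in\Der(\n).
\end{equation}
Write $\one=\la+q$ with $\la\perp\F$ and $q\in\Span\F$. The derivation $\phi:e_i\mapsto\la_ie_i$ is pre-Einstein,
because \eqref{eq:d} gives $\Tr(\phi\psi)=(\la,d(\psi))=(\one,d(\psi))=\Tr\psi$.

Now suppose that $\n$ has an inner product with $\ric=-\id+D$, $D\in\Der(\n)$, and that \eqref{eq:P} fails. The
combinations of the $\al_s$ with all coefficients positive form an open convex cone in $\Span\F$. Since
$(q,\al)=1$ for all $\al\in\F$, the vector $q$ lies outside this cone. Separating $q$ from the cone, we obtain a
nonzero $x\in\Span\F$ with
\[
  (x,q)\ge0\qquad\text{and}\qquad(x,\al)\le0\quad\text{for all }\al\in\F .
\]
Put $a=\la+\varepsilon x$, where $\varepsilon>0$ is so small that $\la_i<\la_j$ implies $a_i<a_j$. Renumber the
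basis so that $a_1\le\dots\le a_n$. Then also $\la_1\le\dots\le\la_n$, and Lemma~\ref{l:key} gives
$\ric\,E_i=-q_iE_i$ for the adapted basis. The operator $A:E_i\mapsto a_iE_i$ therefore satisfies
\[
  \Tr(\ric\,A)=-(q,a)=-\varepsilon(q,x)\le0 .
\]
As $(a,\al)\le0$ for all $\al\in\F$, Lemma~\ref{l:sign} applies and shows that $A$ is a derivation. By
\eqref{eq:GS}, the matrix of $A$ in the basis $e_i$ is triangular with diagonal $a$. So $a\perp\F$ by
\eqref{eq:d}, and hence $x\perp\F$. This is impossible for a nonzero $x\in\Span\F$.
\end{proof}

\end{document}
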